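# The law of entanglement growth in a simple model of many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how entanglement grows from a product state in Swingle's model of many-body localization, where a random local unitary dresses a diagonal Hamiltonian with random exponentially decaying couplings. Let $s$ be the diagonal entropy density and let $R=\xi\ln J_0t$. In any dimension and for a region of any shape, we prove that the entropy is, to leading order, $s$ times the volume of the smallest wall of thickness $R$ separating the region from its complement. This establishes the conjectured logarithmic law with its coefficient and extends it through saturation. In one dimension, for Gaussian couplings, we also find the limiting entanglement spectrum and the next term in the entropy, which is negative and proportional to $\sqrt{\ln t}$.

## I. Introduction

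Disorder can stop the transport of particles and energy [1], and it may continue to do so when the particles interact [2]. A many-body localized system nevertheless keeps producing entanglement. Simulations show that the entropy of an initially unentangled state rises as the logarithm of time [3]. Localization itself has now been proved for several chains, under a level spacing assumption [4,5] or with sufficiently many weak links [5]. Our interest is in the precise form of the logarithmic law.

Serbyn, Papić and Abanin [6] and Huse and Oganesyan [7] traced the logarithm to dephasing between local conserved quantities. Swingle [8] built this mechanism into an explicit model and proved that its eigenstates obey an area law. For the dynamics he estimated

$$S(A,t)\simeq s\,|\partial A|\,\xi\ln J_0t, \tag{1.1}$$

where $s$ is the entropy per spin of the dephased state. He argued that (1.1) is an upper bound and expected it to be attained. Upper bounds of order $\ln t$ have since been proved in considerable generality [5,9]. In the other direction, Huang [10] proved a volume law at very late times, without a rate. The closest earlier work is that of Žnidarič [11]. He computed the averaged purity of an undressed chain started in the uniform superposition, and found a $\ln\ln t$ correction to the logarithm. To our knowledge (1.1) has not been proved for general product states, with dressing, or in higher dimensions.

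We prove (1.1) in all these cases, as one limit of a formula valid for every region and every time. In one dimension we then go beyond (1.1). We reduce the entanglement spectrum to a classical minimization and show that

$$\overline{S(t)}=sR-2\sqrt{vR/\pi}+o(\sqrt R),\qquad R=\xi\ln J_0t, \tag{1.2}$$

where $v$ is a variance per site. The correction can thus be as small as $\ln\ln t$ only when $v=0$, as it is for the state solved in Ref. [11]. We also find that many-spin couplings can make $\xi$ depend on the initial state.

Our point of view is that fixing the conserved spins in a thick enough wall decouples its two sides, so the entanglement is set by the wall that is cheapest to specify. Related minimizations govern graph states [12] and random circuits [13]. Competition between cuts is known to shape the spectrum of random tensor networks [14] and to produce square root corrections in chaotic eigenstates [15]. Our lower bound uses complex interpolation, in the manner of Ref. [16].

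The results concern the model of Ref. [8], in which the randomness of the couplings is independent of the dressing. We do not derive that structure from a microscopic Hamiltonian.

Section II defines the model. Section III states and proves the results, Section IV treats perturbations, and Section V concludes.

## II. Model

Place a spin-half on each site of a box $\Lambda\subset\mathbb Z^d$. Let $P_r=(1-Z_r)/2$, with eigenvalue $z_r\in\{0,1\}$. The Hamiltonian is

$$H=UH_0U^\dagger,\qquad H_0=\sum_{T\subset\Lambda}J_T\prod_{r\in T}P_r,\qquad U=e^{-iK}. \tag{2.1}$$

We write $E(z)$ for the eigenvalues of $H_0$. The generator is $K=\sum_rk_r$, where $k_r$ acts on $r+\{0,\dots,r_0\}^d$ and has uniformly bounded norm. Only terms that fit in $\Lambda$ are kept.

The initial state is a product $\phi=\bigotimes_r\phi_r$. The variables $\omega_r=(k_r,\phi_r)$ are independent and identically distributed, which includes the nonrandom translation invariant case. With $\psi=U^\dagger\phi$ and $W=e^{-iH_0t}$, the state at time $t$ is $\phi(t)=UW\psi$.

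The one-spin couplings are arbitrary. For the others we consider two classes. Below, $c$ denotes constants that depend only on the parameters of the model.

**Class I (any dimension).** The couplings are independent of $\omega$. The pair couplings are $J_{ab}=J_0e^{-|a-b|/\xi}u_{ab}$, with Euclidean distance. The $u_{ab}$ have a common probability density and are independent of each other and of the remaining couplings. Finally, for $a\ne b$,

$$\sum_{T\ni a,b}\overline{|J_T|}\le cJ_0|a-b|^{c}e^{-|a-b|/\xi}, \tag{2.2}$$

where the bar is a disorder average. For example, couplings of all orders with size $J_0\prod_{\{a,b\}\subset T}e^{-|a-b|/\xi}$ are allowed.

**Class II (one dimension).** Given $\omega$, the couplings are independent centered Gaussians. If $T$ has endpoints $a<b$, the standard deviation of $J_T$ is

$$J_0\,\nu^{|T|-2}\exp\Big(-\sum_{a<r<b}\mu_r\Big).$$

Here $\nu\ge0$, and $\nu=0$ means pair couplings only. The decay rate $\mu_r$ may be random and is included in $\omega_r$. Define

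$$\kappa_r=\mu_r-\tfrac12z_r\ln(1+\nu^2),\qquad \kappa_I=\sum_{r\in I}\kappa_r,$$

and assume $0<\kappa_-\le\kappa_r\le\kappa_+$ for both values of $z_r$. Let $F_{ab}(z)$ be the sum of the terms of $E(z)$ with endpoints $a,b$. Summing over the interior sites gives

$$\overline{F_{ab}(z)^2}=z_az_bJ_0^2e^{-2\kappa_{(a,b)}} \tag{2.3}$$

at fixed $\omega$, where $(a,b)$ is the set of sites strictly between $a$ and $b$.

We need two consequences of the Lieb-Robinson bound [17]. First, let $\tilde U$ be obtained by deleting $j$ terms of $K$, each at distance at least $\ell$ from the support of an operator $O$. Duhamel's formula gives

$$\|UOU^\dagger-\tilde UO\tilde U^\dagger\|\le cje^{-\ell}\|O\|. \tag{2.4}$$

Second, in one dimension and for any $\ell\ge1$, $U$ is within $ce^{-\ell}$ in norm of a unitary $U'$ whose operator Schmidt rank across a given bond is at most $e^{c\ell}$ [18].

## III. Entanglement

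Let $S(A,t)$ be the von Neumann entropy of a region $A$ in the state $\phi(t)$. The complement of $A$ is $B$, and $|\partial A|$ counts the bonds between them.

### A. Area law and diagonal entropy

Suppose the terms of a Hamiltonian that couple $A$ to $B$ are $\sum_\alpha O_A^\alpha\otimes O_B^\alpha$, with Hermitian factors. It then changes the entropy of any pure state at a rate [19]

$$|dS/dt|\le c\sum_\alpha\|O_A^\alpha\|\,\|O_B^\alpha\|. \tag{3.1}$$

As shown in Ref. [8], it follows that $U$ and $U^\dagger$ change the entropy by at most $c|\partial A|$.

The conserved spins have the distribution $p(z)=|\langle z|\psi\rangle|^2$. We use $\langle\cdot\rangle$ and $\Pr$ for averages over $p$, and $\mathbb E$ for the average over both $p$ and the disorder. For a set of sites $C$ with marginal $p_C$, define the surprisal and the Shannon entropy

$$\iota_C(z)=-\ln p_C(z_C),\qquad h(C)=\langle\iota_C\rangle .$$

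If $C\subset C'$, then $\iota_{C'}\ge\iota_C$ and $\langle e^{\iota_{C'}-\iota_C}\rangle\le2^{|C'\setminus C|}$. Hence

$$\Pr\big(\iota_{C'}-\iota_C>|C'\setminus C|\ln2+u\big)\le e^{-u}. \tag{3.2}$$

By (2.4), the marginals of $p$ converge as $\Lambda\to\mathbb Z^d$, and the limiting joint law of $(\omega,z)$ is stationary. It is also mixing, because deleting the terms of $K$ that surround two distant regions makes them independent. Except in Theorem 2 we take $\Lambda\to\mathbb Z^d$ first, and error bounds refer to the limit superior.

The diagonal entropy density $s$ is the disorder average of the entropy of $z_0$ conditioned on all lexicographically earlier spins. The chain rule gives

$$\overline{h(C)}\ge s|C|\ \text{ for all finite }C,\qquad \overline{h(Q)}/|Q|\to s\ \text{ for large cubes }Q. \tag{3.3}$$

We also need one half of the Shannon-McMillan theorem. For a cube $Q$ of side $\ell$,

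$$\delta_\ell:=\mathbb E\,(\iota_Q/|Q|-s)_+\to0\quad\text{as }\ell\to\infty. \tag{3.4}$$

To prove it, pack $Q$ with translates of a fixed cube $Q_0$. Let $\sigma$ be the product of their marginals, taken uniform on the leftover sites. Since $\langle\sigma/p_Q\rangle\le1$, we have $\mathbb E(\iota_Q+\ln\sigma)_+\le1$. By the ergodic theorem, $-\ln\sigma/|Q|\to\overline{h(Q_0)}/|Q_0|$ in $L^1$. Letting $Q_0$ grow gives (3.4).

### B. Growth from product states

Let $\hat A\subset\mathbb R^d$ be the union of the unit cells centered on the sites of $A$. A *wall of thickness $D$* is a measurable set containing at least one member of every pair $x\in\hat A$, $y\notin\hat A$ with $|x-y|\le D$. Let $w_A(D)$ be the infimum of the volumes of such walls. (The same minimization arises in adversarial classification [20].)

**Theorem 1.** *Take couplings of Class I. For every $\epsilon>0$ there is a $c_\epsilon$ such that, for all finite regions $A$ and all $t\ge1/J_0$,*

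$$\overline{\big|S(A,t)-s\,w_A(R)\big|}\le\epsilon\,w_A(R)+c_\epsilon|\partial A|,\qquad R=\xi\ln J_0t. \tag{3.5}$$

For a cube of side $L$ we will see that $w_A(R)=L^d-(L-2R)_+^d$. Thus, as $L$ and $R$ tend to infinity in any manner,

$$\frac{S(A,t)}{L^d-(L-2\xi\ln J_0t)_+^d}\to s\quad\text{in }L^1. \tag{3.6}$$

For $R\ll L$ this is (1.1). It also describes the approach to the volume law $sL^d$, which is reached at $R=L/2$. Section IV shows that $s>0$ unless the initial state is an eigenstate.

Now let $d=1$ and $A=\{r\le0\}$. A *window* is an interval $I=(a,b)$ with $a\le0<b$. In a finite chain we set $z_r=0$ outside $\Lambda$. Put $\tau=\ln J_0t$ and

$$m_\tau(z)=\min\{\iota_I(z):\ I\text{ a window},\ \kappa_I(z)\ge\tau\}. \tag{3.7}$$

By (2.3), the constraint says that couplings across $I$ have not yet had time to act.

We describe the entanglement spectrum by a random variable $\varepsilon$ that equals $-\ln\lambda_j$ with probability $\lambda_j$, where the $\lambda_j$ are the eigenvalues of $\rho_A(t)$. Its mean is $S(A,t)$ and its tail is $\mathcal F(k)=\sum_{\lambda_j<e^{-k}}\lambda_j$.

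**Theorem 2.** *Take couplings of Class II. For every finite chain, every fixed $\omega$ and all $\tau\ge c$, the average over the couplings obeys*

$$\overline{\int_0^\infty\big|\mathcal F(k)-\Pr(m_\tau>k)\big|\,dk}\le c\ln\tau. \tag{3.8}$$

*In particular $\overline{|S(A,t)-\langle m_\tau\rangle|}\le c\ln\ln J_0t$.*

To evaluate the minimum, define in Class II

$$1/\xi=\mathbb E\kappa_0=\overline{\mu_0}-\tfrac12\ln(1+\nu^2)\,\mathbb Ez_0,\qquad R=\xi\tau,\qquad X_I=\iota_I-s\xi\kappa_I. \tag{3.9}$$

When $\nu>0$, the length $\xi$ depends on the initial state through $\mathbb Ez_0$.

**Theorem 3.** *Take couplings of Class II. The limit $v=\lim_{|I|\to\infty}\mathrm{Var}(X_I)/|I|$ exists, with the variance taken over both $z$ and $\omega$. As $t\to\infty$, the disorder averaged entanglement spectrum obeys*

$$\frac{\varepsilon-sR}{\sqrt R}\ \Longrightarrow\ \sqrt v\,\min_{0\le u\le1}\big[\mathcal B(u)-\mathcal B(u-1)\big], \tag{3.10}$$

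*where $\mathcal B$ is a two-sided standard Brownian motion. The mean entropy obeys (1.2).*

The minimum in (3.10) is that of Slepian's process [21], and its law is not Gaussian.

As an example take $K=0$, $\nu=0$ and $\mu_r=1/\xi$, which is the chain of Ref. [11]. If each spin has $z_r=1$ with probability $f$, then

$$v=f(1-f)\ln^2\frac{1-f}{f}.$$

For $0<f<1$ this vanishes only at $f=1/2$. If instead the spins point in independent uniformly random directions, the one-site surprisal is exponentially distributed with mean $1/2$. Then $s=1/2$, $v=1/4$, and

$$\overline{S(t)}=\tfrac12\xi\ln J_0t-\sqrt{\xi\ln(J_0t)/\pi}+o(\sqrt{\ln t}). \tag{3.11}$$

### C. A lower bound from dephasing

The averaged purity is dominated by the most probable configurations, and in general it gives too small a coefficient. The following inequality keeps the average over configurations outside the logarithm.

Write $z=(x,y)$ and $z'=(x',y')$, with $x,x'$ in $A$ and $y,y'$ in $B$. Define

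$$\Delta=E(x,y)+E(x',y')-E(x',y)-E(x,y'),$$

$$\Gamma(z,z')=\big|\overline{e^{it\Delta}}\big|,\qquad g(z)=\sum_{z'}p(z')\Gamma(z,z').$$

**Lemma.** *For any fixed state $\psi$ and any random energies $E$, the entropy of $A$ in $\Psi=W\psi$ satisfies $\overline S\ge-\langle\ln g\rangle$.*

*Proof.* Note that $g\ge p$. Let $G$ be the diagonal operator equal to $g$ on the support of $p$ and to $1$ elsewhere. Let $\rho$ be the reduced state of $\Psi$ on $A$, with powers taken on its support. The function

$$\Phi(\zeta)=\overline{\langle\Psi|\rho^{\zeta/2}G^{-\zeta/2}|\Psi\rangle}$$

is bounded and continuous on $0\le\mathrm{Re}\,\zeta\le1$ and analytic inside. Clearly $\Phi(0)=1$, and $|\Phi|\le1$ on the imaginary axis. For $\mathrm{Re}\,\zeta=1$, expanding in the $z$ basis gives

$$|\Phi|^2\le\overline{\|\rho^{1/2}G^{-\zeta/2}\Psi\|^2}\le\sum_{z,z'}\Gamma(z,z')\sqrt{\frac{p(x,y)p(x',y')}{g(x,y)}}\sqrt{\frac{p(x',y)p(x,y')}{g(x',y)}},$$

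where terms with a vanishing numerator are omitted. The function $\Gamma$ is unchanged under $x\leftrightarrow x'$. The Cauchy-Schwarz inequality therefore bounds the sum by $\sum_{z,z'}\Gamma(z,z')p(z)p(z')/g(z)=1$.

By the three lines theorem, $|\Phi|\le1$ throughout the strip. Its right derivative at $0$, which is $-\frac12(\overline S+\langle\ln g\rangle)$, is thus nonpositive. We may differentiate under the average because $\|(\ln\rho)\Psi\|^2=\mathrm{tr}\,\rho\ln^2\rho$ is bounded in terms of the dimension. ∎

### D. Justification of the growth law

We now prove Theorem 1.

*Geometry.* For a bounded set $\Omega\subset\mathbb R^d$ with $D$-neighborhood $\Omega_D$, Kneser's inequality [22] gives

$$|\Omega_{\alpha D}\setminus\Omega_D|\le(\alpha^d-1)|\Omega_D\setminus\Omega|,\qquad\alpha\ge1.$$

Given a wall of thickness $D$, let $\Omega$ be the part of $\hat A$ outside it. The wall contains $\Omega_D\setminus\Omega$, and adding $\Omega_{\alpha D}\setminus\Omega_D$ produces a wall of thickness $\alpha D$. Hence

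$$w_A(D)\le w_A(\alpha D)\le\alpha^dw_A(D). \tag{3.12}$$

Tile the lattice by cubes of side $\ell\ge2$ and put $D_0=2\ell\sqrt d$. At most $|\partial A|$ cubes are mixed, meaning that they meet both $A$ and $B$. Form a bipartite graph by joining a cube inside $A$ to a cube inside $B$ when their distance, as subsets of $\mathbb R^d$, is at most $D$.

By König's theorem, the largest matching and the smallest vertex cover of this graph have the same size $M(D)$. A vertex cover together with the mixed cubes is a wall of thickness $D$. Conversely, a wall of thickness $D+D_0$ contains one whole cube from each matched pair. Thus

$$w_A(D)-\ell^d|\partial A|\le\ell^dM(D)\le w_A(D+D_0). \tag{3.13}$$

*Lower bound.* Take a matching $(Q_i,Q_i')$ of size $M=M(R-D_0)$. All sites of $Q_i$ are within distance $R$ of all sites of $Q_i'$. We apply the Lemma, averaging over the pair couplings only.

Since $u_{ab}$ has a density, there is a $\gamma>0$ with $|\overline{e^{i\theta u_{ab}}}|\le e^{-\gamma}$ for all $|\theta|\ge1$. If $z$ and $z'$ differ at both $a\in A$ and $b\in B$, then $J_{ab}$ enters $\Delta$ with coefficient $\pm1$. Let $n_Q$ count the sites of $Q$ where $z$ and $z'$ differ. Independence gives

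$$\Gamma\le\prod_ie^{-\gamma n_{Q_i}n_{Q_i'}}\le\prod_i\Big(e^{-\gamma n_{Q_i}^2}+e^{-\gamma n_{Q_i'}^2}\Big).$$

Expand the product as a sum over the $2^M$ sets $C$ formed from one cube of each pair. Summing against $p(z')$ gives

$$g(z)\le N_\ell^M\sum_C\sigma_C(z_C),\qquad N_\ell=\sum_n\binom{\ell^d}{n}e^{-\gamma n^2}\le e^{c\ln^2\ell},$$

where the normalization $N_\ell$ makes each $\sigma_C$ a probability distribution on $C$.

Let $\mathcal U$ be the union of all $2M$ cubes. Then $\sigma=2^{-M}\sum_C\sigma_C\prod_{Q\subset\mathcal U\setminus C}p_Q$ is a probability distribution on $\mathcal U$, and

$$g\le(2N_\ell)^M\,\sigma\,\exp\sum_i\max(\iota_{Q_i},\iota_{Q_i'}).$$

Gibbs' inequality and (3.3) give $-\mathbb E\ln\sigma\ge\overline{h(\mathcal U)}\ge2sM\ell^d$. By (3.4), each maximum has mean at most $(s+2\delta_\ell)\ell^d$. Restoring the final factor $U$ costs an area term, so

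$$\overline{S(A,t)}\ge\big(s-2\delta_\ell-c\ell^{-d}\ln^2\ell\big)\,\ell^dM(R-D_0)-c|\partial A|. \tag{3.14}$$

*Upper bound.* Put $D=(1+\epsilon)R$. Let $C$ consist of a smallest vertex cover at distance $D$ together with the mixed cubes. Factor $W=W_{\rm far}W_C$, where $W_C$ contains the terms $T$ for which $T\setminus C$ lies entirely in $A$ or entirely in $B$.

Each remaining term contains a pair $a\in A$, $b\in B$ with $|a-b|>D$. For a given displacement $x$, at most $|x|_1|\partial A|$ sites $a\in A$ have $a+x\in B$, as one sees by following a fixed lattice path. By (3.1) and (2.2), the entropy added by $W_{\rm far}$ is bounded by a quantity whose mean is at most

$$cJ_0t\,|\partial A|\sum_{|x|>D}|x|^ce^{-|x|/\xi}\le c_\epsilon|\partial A|.$$

At fixed $z_C$, the operator $W_C$ is a product of unitaries on $A$ and on $B$. Dephase the state $W_C\psi$ on $C$. This cannot lower the entropy of $A$, and it leaves a mixture of pure states labeled by $z_C$. The entropy of $A$ in this mixture is at most $h(C)$ plus the average entanglement of those pure states.

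That average is the same as for $\psi$ measured on $C$. It is at most $c|\partial A|$, since local measurements do not increase entanglement on average. Finally, $h(C)$ is at most the sum of $h(Q)$ over its cubes, and $\overline{(h(Q)-s\ell^d)_+}\le\delta_\ell\ell^d$ by Jensen's inequality. Therefore

$$\overline{\big(S(A,t)-s\ell^dM(D)\big)_+}\le\delta_\ell\,\ell^dM(D)+(c_\epsilon+\ell^d)|\partial A|. \tag{3.15}$$

*Conclusion.* Choose $\ell$ with $2\delta_\ell+c\ell^{-d}\ln^2\ell\le\epsilon$. If $R\ge D_0/\epsilon$, then (3.12) and (3.13) show that both $\ell^dM(R-D_0)$ and $\ell^dM(D)$ differ from $w_A(R)$ by at most $c\epsilon\,w_A(R)+\ell^d|\partial A|$. Combine (3.14) and (3.15) using $|u|=2u_+-u$, and rescale $\epsilon$. This gives (3.5).

If $R<D_0/\epsilon$, both $\overline{S(A,t)}$ and $w_A(R)$ are at most $c_\epsilon|\partial A|$. The first bound follows from (3.1) and (2.2). The second follows by taking the $R$-neighborhood of the boundary as a wall. ∎

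It remains to compute $w_A$ for a cube. The inner collar of depth $R$ is a wall. Now move each point of the collar a distance $R$ along the outward normal of its nearest face. Up to a null set, this map is injective, preserves volume and lands outside the cube. Every wall contains each point or its image, so no wall is smaller than the collar. This proves (3.6).

### E. The entanglement spectrum

We next prove Theorem 2. Since $\iota_I$ increases with $I$, only windows of length at most $\lceil\tau/\kappa_-\rceil$ matter in (3.7), and there are at most $c\tau^2$ of them. Extending a window by $\lceil\delta/\kappa_-\rceil$ sites raises $\kappa_I$ by at least $\delta$. Hence (3.2) and a union bound give

$$\Pr(m_\tau>k)\le e^{c\tau-k},\qquad 0\le\langle m_{\tau+\delta}-m_\tau\rangle\le c(\delta+\ln\tau). \tag{3.16}$$

*Lower bound on the mean.* Given $z$ and $z'$, let $a\le0<b$ be the sites nearest the cut at which they differ, and let $I=(a,b)$. A coupling $J_T$ with endpoints $a,b$ enters $\Delta$ with coefficient $\pm\prod_{r\in T\cap I}z_r$. As in (2.3), the Gaussian $\Delta$ therefore has variance at least $J_0^2e^{-2\kappa_I}$.

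Put $\tau'=\tau-\ln\tau$. If $\kappa_I<\tau'$, then $\Gamma\le e^{-\tau^2/2}$. Otherwise $z'$ agrees with $z$ on one of the windows that enter $m_{\tau'}(z)$. The latter is also true when $a$ or $b$ does not exist. Thus

$$g(z)\le c\tau^2e^{-m_{\tau'}(z)}+e^{-\tau^2/2}.$$

It follows that $-\ln g\ge\min(m_{\tau'},\tau^2/2)-c\ln\tau$. The Lemma, the area law and (3.16) now give

$$\overline{S(A,t)}\ge\langle m_\tau\rangle-c\ln\tau. \tag{3.17}$$

*Upper bound on the tail.* Let $\delta\ge10\ln\tau$. Define a diagonal unitary $W'$ by dropping from $E(z)$ each $F_{ab}(z)$ with $a\le0<b$ and $\kappa_{(a,b)}(z)\ge\tau+\delta$. By (2.3), for every $z$ the dropped energy has variance at most

$$J_0^2\sum_{n\ge0}(n+1)\min\big(e^{-2(\tau+\delta)},e^{-2\kappa_-n}\big)\le cJ_0^2(\tau+\delta)^2e^{-2(\tau+\delta)}.$$

Take $U'$ from Section II with $\ell=\lceil\delta\rceil$. Then

$$\eta=\|(W-W')\psi\|+2\|U-U'\|\qquad\text{satisfies}\qquad\overline\eta\le ce^{-\delta/2}.$$

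Fix $k\ge0$. Call a window good for $z$ if its length is at most $\lceil(\tau+\delta)/\kappa_-\rceil$, $\kappa_I\ge\tau+\delta$, and $\iota_I\le k$. Let $\Pi$ project onto configurations that have a good window, which are those with $m_{\tau+\delta}\le k$. We claim that $\Pi W'$ has operator Schmidt rank at most $c(\tau+\delta)^2e^k$.

To each such configuration assign the good window $(a,b)$ with the largest $a$ and, among these, the smallest $b$. Split $\Pi$ according to the assigned window $I$ and the value of $z_I$. For each $I$ at most $e^k$ values occur, since each has probability at least $e^{-k}$. It suffices to show that every piece of $\Pi W'$ is a product operator.

Whether $(a,b)$ is assigned depends only on the spins at $r>a$. At fixed $z_I$ it is therefore a condition on $B$ alone. Moreover, every $F_{a'b'}$ with $a'\le a$ and $b'\ge b$ has been dropped. Any other term crossing the cut has an endpoint in $I$. At fixed $z_I$, that term and the rule for dropping it depend on one side only. This proves the claim.

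The vector $\chi=U'\Pi W'U'^\dagger\phi$ thus has Schmidt rank at most $e^{k+c_1\delta}$ for some constant $c_1$, and

$$\|\phi(t)-\chi\|\le\Pr(m_{\tau+\delta}>k)^{1/2}+\eta.$$

By the Eckart-Young theorem, the eigenvalues of $\rho_A(t)$ beyond the largest $e^{k+c_1\delta}$ have total weight at most $\|\phi(t)-\chi\|^2$. Among the largest $e^{k+c_1\delta}$, those below $e^{-k-(c_1+1)\delta}$ have total weight at most $e^{-\delta}$. Shifting $k$, we obtain for all $k$

$$\mathcal F(k)\le\Pr\big(m_{\tau+\delta}+(c_1+1)\delta>k\big)+3\eta+e^{-\delta}. \tag{3.18}$$

For $k\le\tau^2$ use $\delta=10\ln\tau$. For $k>\tau^2$ use $\delta=\sqrt k$, which by (3.16) gives $\overline{\mathcal F(k)}\le ce^{-\sqrt k/2}$. Integrating over $k$ and using (3.16) again,

$$\overline{\int_0^\infty\big(\mathcal F(k)-\Pr(m_\tau>k)\big)_+dk}\le c\ln\tau.$$

Without the positive part, the integral equals $S(A,t)-\langle m_\tau\rangle$. The identity $|u|=2u_+-u$ and (3.17) therefore give (3.8). ∎

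### F. The square root correction

Theorem 3 requires an invariance principle for $X_I$. Because of $U$, this variable is not a sum of independent terms. We show that it is nearly additive, a method familiar from the range of a random walk [23]. In this subsection $\|\cdot\|_q$ is the $L^q$ norm under $\mathbb E$, with $q\ge2$.

*Cutting the chain.* To cut a finite or infinite chain at a bond, delete the terms of $K$ that cross it. Make $1\le j\le n$ cuts and mark the resulting quantities with a tilde. We claim that $z$ and $\tilde z$ can be coupled so that

$$\|X_I-\tilde X_I\|_q\le c_q\,j\ln^2n \tag{3.19}$$

for all intervals $I$ inside a given interval of length $n\ge2$.

Let $\ell=\lceil\ln^2n\rceil$, and let $\mathcal D$ be the sites of that interval farther than $\ell+r_0$ from every cut. By (2.4), for each $\omega$ the marginals $p_{\mathcal D}$ and $\tilde p_{\mathcal D}$ are within $\beta=cne^{-\ell}$ in total variation. Couple them optimally. Then each of the following fails with probability at most $c\beta$.

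1. The configurations agree on $\mathcal D$.
2. Replacing $I$ by $I\cap\mathcal D$ changes $\iota$ and $\tilde\iota$ by at most $cj\ell$. This is (3.2).
3. The ratio $p_{I\cap\mathcal D}(z)/\tilde p_{I\cap\mathcal D}(z)$ lies between $1/e$ and $e$. Indeed, wherever it does not, $|p-\tilde p|\ge(1-1/e)p$.

When all three hold, $|X_I-\tilde X_I|\le cj\ell$. By (3.2), $\|X_I\|_{2q}$ and $\|\tilde X_I\|_{2q}$ are at most $c_qn$. Hölder's inequality bounds the contribution of the exceptional event by $c_qn\beta^{1/2q}\le c_q$. This proves (3.19).

*Moments.* Let $Y_n$ be the variable $X$ of a whole isolated chain of $n$ sites. The pieces of a cut chain are independent, and $\tilde X$ is exactly additive over them.

Put $M_n=\|Y_n-\mathbb EY_n\|_q$. Cutting into $j$ nearly equal pieces and using the Marcinkiewicz-Zygmund inequality gives, for $n\ge j$,

$$M_n\le c_q\sqrt j\max_{n'\le2n/j}M_{n'}+c_qj\ln^2n.$$

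Fix $j$ so that $c_q\sqrt j\,(2/j)^{3/5}\le1/2$. Induction then gives $M_n\le c_q'n^{3/5}$.

A single cut now shows that

$$|\mathbb EY_{n+n'}-\mathbb EY_n-\mathbb EY_{n'}|\le c(n+n')^{1/10},$$

$$|\mathrm{Var}\,Y_{n+n'}-\mathrm{Var}\,Y_n-\mathrm{Var}\,Y_{n'}|\le c(n+n')^{2/3}.$$

A sequence that is additive up to $c(n+n')^\theta$, with $0<\theta<1$, has the form $\alpha n+O(n^\theta)$. The limit $\alpha$ exists by the de Bruijn-Erdős theorem [24], and the rate follows by repeated doubling.

Cutting the infinite chain at both ends of $I$ gives $\|X_I-Y_{|I|}\|_q\le c_q\ln^2|I|$. Also $\mathbb EX_I=\overline{h(I)}-s|I|=o(|I|)$. Hence $v$ exists, and

$$\mathbb EY_n=O(n^{1/10}),\qquad\mathrm{Var}\,Y_n=vn+O(n^{2/3}),\qquad\|Y_n\|_q\le c_qn^{3/5}. \tag{3.20}$$

*Invariance principle.* Let $n=\lceil2\tau/\kappa_-\rceil$ and cut $[-n,n]$ into blocks $Q$ of length $\lceil n^{2/3}\rceil$. Their variables $Y_Q$ are independent and identically distributed. For every interval $I\subset[-n,n]$,

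$$\Big\|X_I-\sum_{Q\subset I}(Y_Q-\mathbb EY_Q)\Big\|_q\le c_qn^{2/5}.$$

Indeed, the cuts contribute $O(n^{1/3}\ln^2n)$ and the means contribute $O(n^{1/3+1/15})$. The two incomplete blocks contribute $O(n^{2/5})$, as one sees by cutting at their ends and using (3.20).

There are $O(n^2)$ intervals. Taking $q=40$, the largest of these errors has norm $O(n^{9/20})=o(\sqrt R)$. The sum of the fourth moments of the blocks, divided by $n^2$, is $O(n^{-1/15})$, so Lyapunov's condition holds. The invariance principle for triangular arrays [25] gives

$$R^{-1/2}X_{(uR,u'R)}\Longrightarrow\sqrt v\,[\mathcal B(u')-\mathcal B(u)] \tag{3.21}$$

in the uniform topology. Doob's inequality shows that $R^{-1/2}\max_I|X_I|$ is bounded in $L^2$. It also gives (3.21) directly when $v=0$.

*The minimum.* In (3.7) we may restrict to windows with $\tau\le\kappa_I<\tau+\kappa_+$. For these, $\iota_I=sR+X_I+O(1)$. By the ergodic theorem for $\kappa_r$, their lengths are uniformly $R+o(R)$, and every left endpoint between $-R+o(R)$ and $0$ occurs.

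By (3.21), $(m_\tau-sR)/\sqrt R$ therefore converges in law to the right side of (3.10). The $L^2$ bound gives convergence of the mean. Theorem 2 holds uniformly in $\omega$, and $\ln\tau=o(\sqrt R)$, so both statements pass from $m_\tau$ to $\varepsilon$.

Finally, for $0\le u\le1$,

$$\mathcal B(u)-\mathcal B(u-1)=[\mathcal B(0)-\mathcal B(-1)]+\sqrt2\,\mathcal B'(u),$$

where $\mathcal B'$ is a standard Brownian motion. The first term has mean zero. The reflection principle gives $\mathbb E\min_{[0,1]}\mathcal B'=-\sqrt{2/\pi}$. The minimum in (3.10) thus has mean $-2/\sqrt\pi$, which proves (1.2). ∎

## IV. Stability

The growth law does not require a special initial state. In fact $s>0$ whenever $\overline{h(\{0\})}>0$, that is, unless the conserved spins almost surely have definite values.

To see this, keep only the spins on the sublattice $\ell\mathbb Z^d$. By the chain rule, $s\ell^d$ is at least the mean entropy of $z_0$ conditioned on all the other sublattice spins. Delete the terms of $K$ that cross the surface of the cube of half-width $\ell/2$ about the origin. By (2.4), the covariance of $z_0$ with any event involving those other spins is at most $c\ell^{d-1}e^{-\ell/2}$. The mean conditional entropy therefore tends to $\overline{h(\{0\})}$, and it is positive for some finite $\ell$.

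The lower bound (3.14) did not use (2.2). It survives any diagonal perturbation of $H_0$ that is independent of the pair couplings, whatever its strength or range.

For a perturbation that does not commute with $H$ we can control a long but finite time. Take Class I couplings and let $H'=H+\lambda V$. Here $\lambda>0$ and $V=\sum_rV_r$ has bounded terms of finite range, which may depend on the disorder. We claim that

$$\overline{|S_{H'}(A,t)-S_H(A,t)|}\le c\lambda t\,(1+R)^{2d+1}|\partial A|. \tag{4.1}$$

The path $e^{-iH(t-u)}e^{-iH'u}\phi$, with $0\le u\le t$, joins the two states. It is generated by $\lambda e^{-iH(t-u)}Ve^{iH(t-u)}$. Apply (2.4) to $U$ and $U^\dagger$, and apply (2.2) to the commuting terms of $H_0$. The evolved $V_r$ then differs from an operator on the ball of radius $\ell$ about $r$ by at most

$$c\min\big\{1,\ \ell^c\big(e^{-\ell/3}+e^{(R-\ell/3)/\xi}\big)\big\}$$

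in mean norm.

Write the evolved $V_r$ as a telescoping sum over $\ell$. A Hermitian term on a ball of radius $\ell$ changes the entropy at a rate at most $c\ell^d$ times its norm [26]. At most $c\ell^d|\partial A|$ such balls meet both $A$ and $B$. Summing over $\ell$ and integrating over $u$ gives (4.1).

Theorem 1 therefore holds for $H'$ as long as $\lambda t(1+R)^{2d+1}\le1$. For small $\lambda$ this allows $R$ up to $(1-o(1))\,\xi\ln(J_0/\lambda)$. We make no claim about later times, when avalanches are expected to matter for $d\ge2$ [27].

## V. Discussion

We have shown that entanglement in the model of Ref. [8] is determined by a classical minimization over walls. At leading order the volume of the wall decides, which gives the logarithmic law, its coefficient and its saturation. In one dimension all positions of the wall cost the same at that order. Each configuration then selects its own best position, and the gain from this choice is the square root in (1.2).

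This has two consequences for simulations. By Theorem 3, the number of Schmidt states needed to retain a fixed fraction of the norm, strictly between zero and one, is $t^{s\xi+o(1)}$ with probability tending to one. This fixes the exponent of the bond dimension across a cut. Also, $\overline S/\ln J_0t$ approaches $s\xi$ from below with an error of order $(\ln t)^{-1/2}$ when $v>0$. In (3.11) the second term is still more than a third of the first at $R=10$, so reading $\xi$ from this ratio can introduce a substantial bias.

The main open problem is to carry the lower bound over to microscopic chains such as those of Refs. [4,5], where the same disorder determines both $U$ and $H_0$. It would also be useful to know whether Theorems 2 and 3 hold without the Gaussian assumption, and whether the logarithmic law holds almost surely at all large times in a single sample.
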